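\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}

\title{The heterotic G$_2$ system on degenerate\\
$3$-$(\alpha,\delta)$-Sasaki manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Galdeano and Stecker that degenerate
$3$-$(\alpha,\delta)$-Sasaki $7$-manifolds carry exact solutions of the
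heterotic G$_2$ system. One of the two connections in the solution comes from a
local hyperk\"ahler quotient. The other differs from it by an
$\mathfrak{su}(2)$-valued one-form with parallel generators. A single curvature
identity then yields both the remaining instanton condition and the heterotic
Bianchi identity.
\end{abstract}

\section{Introduction}

In this paper we revisit a class of exact solutions of the heterotic G$_2$
system and derive them directly from the structure equations of the underlying
manifold.

The \emph{heterotic G$_2$ system} \cite{FI,dlOLS} couples a G$_2$-structure with
torsion to two instantons through the anomaly cancellation condition of the
heterotic string. Compact solutions are known, among other places, on
nilmanifolds \cite{FIUV,MRV,dBFM}, on torus bundles over K3 surfaces and
orbifolds \cite{CGT,FGM}, and on squashed $3$-Sasaki manifolds \cite{dlOG}.

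Galdeano and Stecker \cite{GS} studied the system on the
$3$-$(\alpha,\delta)$-Sasaki manifolds of Agricola and Dileo \cite{AD}. They took
both instantons from a family of connections $\nabla^\lambda$ on the tangent
bundle, recalled in \eqref{eq:family} below. Their main result concerns the
degenerate case $\delta=0$:

\begin{thm}[\cite{GS}]\label{thm:main}
Consider a compact degenerate $3$-$(\alpha,\delta)$-Sasaki manifold $M$ of
dimension $7$. Write $\varphi$ for the canonical G$_2$-structure, $\nabla$ for the
canonical connection and $T$ for its torsion, and put
$\beta=2(\delta-2\alpha)=-4\alpha$. Given $\alpha'>0$, the quadruple
\[
[(M,\varphi),(TM,\nabla^{-\beta}),(TM,\nabla),T]
\]
solves the heterotic G$_2$ system if and only if $\alpha^2=\frac{1}{12\alpha'}$.
\end{thm}

The proof in \cite{GS} starts from $\nabla$. It uses the structure theory of
\cite{AD,ADS1} and the first Bianchi identity with torsion to find the curvature
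of $\nabla^\lambda$ on each combination of vertical and horizontal vectors. It
then splits the curvature operator and evaluates the traces block by block. This
analysis covers all $\delta$ and $\lambda$, as is needed for the approximate
solutions of that paper.

We start instead from $\nabla^{-\beta}$, which is just the Levi-Civita connection
of the local hyperk\"ahler quotient, extended trivially along the Reeb vector
fields. There are three $\nabla^{-\beta}$-parallel endomorphisms $E_i$ spanning a
copy of $\mathfrak{su}(2)\subset\mathfrak{g}_2$, with two-forms $\sigma_i$, such
that
\[
\nabla=\nabla^{-\beta}-2\alpha\sum_i\eta_i\otimes E_i\,,\qquad
\cR=\cR^{-\beta}-4\alpha^2\sum_i\sigma_i\otimes E_i\,,\qquad
\dd T=4\alpha^2\sum_i\sigma_i\wedge\sigma_i\,.
\]
Here $\eta_i$ are the contact forms, and $\cR$ and $\cR^{-\beta}$ are the
curvatures. The theorem can be read off from these identities, and its constant
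is $12=-\tr E_i^2$. There is no case analysis of curvature components. From
\cite{AD,GS} we take only definitions. In particular, we need neither $\nabla T=0$
nor the submersion theorem of \cite{ADS1}.

Several ingredients have appeared before. The closest work is that of del Barco,
Fowdar and Moreno \cite{dBFM}, who solve the system on certain nilmanifolds and
$3$-Sasaki manifolds using connections $\sum_i\eta_i\otimes Y_i$ on a trivial
bundle, where the $Y_i$ span a $3$-dimensional Lie algebra. With a suitable
invariant pairing they recover the solution of Theorem~\ref{thm:main} on the
quaternionic Heisenberg nilmanifold, whose hyperk\"ahler quotient is flat. A
similar ansatz is used in \cite{CO,dlOG}. For naturally reductive spaces,
twisting a connection by an algebra of parallel endomorphisms underlies
\cite{AFS,Storm}. The hyperk\"ahler quotient is known from \cite{ADS1}, and a
splitting of $\cR$ of the above shape from \cite{ADS2}. Our contribution is to
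realize the $\mathfrak{su}(2)$ ansatz as the difference of the two connections
over an arbitrary quotient, so that it proves the full theorem.

Section~\ref{sec:system} states the heterotic G$_2$ system, and
Section~\ref{sec:contact} contains the linear algebra we need. We prove
Theorem~\ref{thm:main} in Section~\ref{sec:proof} and close with some comments in
Section~\ref{sec:conclusion}.

\section{The heterotic \texorpdfstring{G$_2$}{G2} system}\label{sec:system}

We use the conventions of \cite{GS}, and refer to \cite{Bryant} for background.
A \emph{G$_2$-structure} on a $7$-manifold $M$ is a three-form which in suitable
local coframes reads
\begin{equation}\label{eq:model}
\varphi=e^{123}-e^{145}-e^{167}-e^{246}+e^{257}-e^{347}-e^{356}\,.
\end{equation}
Such coframes are oriented and orthonormal for the induced metric $g$, and we set
$\psi=*\varphi$. A skew-symmetric endomorphism $E$ annihilates $\varphi$, that is
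$E\in\mathfrak{g}_2$, exactly when its two-form $g(\cdot,E\,\cdot)$ has zero wedge
product with $\psi$. A connection with curvature $F$ is a
\emph{G$_2$-instanton} if $F\wedge\psi=0$.

We write the torsion of a metric connection as
$T(X,Y,Z)=g(X,\nabla_YZ-\nabla_ZY-[Y,Z])$, and recall that it determines the
connection. The G$_2$-structure is \emph{conformally coclosed} if
$\dd\psi=4\tau_1\wedge\psi$ for a one-form $\tau_1$. In that case exactly one
metric connection has totally skew-symmetric torsion and preserves $\varphi$
\cite{FI}. It is called the \emph{characteristic connection}.

\begin{defi}\label{def:system}
Let $M$ be compact, let $A$ be a connection on a vector bundle $V\to M$, and let
$\Theta$ be a connection on $TM$. The data $[(M,\varphi),(V,A),(TM,\Theta),H]$
\emph{solve the heterotic G$_2$ system} with string parameter $\alpha'>0$ when
\begin{enumerate}[i)]
\item $\varphi$ is conformally coclosed and $H$ is the torsion of its
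characteristic connection,
\item $A$ and $\Theta$ are G$_2$-instantons,
\item their curvatures obey the \emph{heterotic Bianchi identity}
\[
\dd H=\frac{\alpha'}{4}\left(\tr F_A\wedge F_A-\tr\cR_\Theta\wedge\cR_\Theta\right).
\]
\end{enumerate}
\end{defi}

\section{Contact geometry}\label{sec:contact}

Throughout, $(ijk)$ is an even permutation of $(123)$, so in a sum over $i$ the
indices $j,k$ are determined by $i$. We abbreviate
$\eta_{jk}=\eta_j\wedge\eta_k$ and $\eta_{123}=\eta_1\wedge\eta_2\wedge\eta_3$.

An \emph{almost $3$-contact metric structure} $(g,\xi_i,\eta_i,\phi_i)_{i=1,2,3}$
on a $7$-manifold amounts to the following data. The Reeb vector fields $\xi_i$
are orthonormal with dual one-forms $\eta_i$. They span the vertical bundle $\cV$,
and $\cH=\cV^\perp$ is the horizontal bundle. Each $\phi_i=K_i+J_i$ is the sum of
skew-symmetric endomorphisms $K_i$ of $\cV$ and $J_i$ of $\cH$, both extended by
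zero, where
\[
K_i\xi_i=0\,,\quad K_i\xi_j=\xi_k\,,\quad K_i\xi_k=-\xi_j\,,\qquad
J_i^2=-\mathrm{Id}_\cH\,,\quad J_iJ_j=J_k=-J_jJ_i\,.
\]
Thus $K_i$ is the cross product with $\xi_i$, and $g(\cdot,K_i\,\cdot)=-\eta_{jk}$.
We put $\omega_i=g(\cdot,J_i\,\cdot)$, which is the form $\Phi_i^\cH$ of \cite{GS}.

Choose a local horizontal unit vector $e_4$ and set $e_i=\xi_i$ and
$e_{4+i}=J_ie_4$. Then
\[
\omega_1=-e^{45}-e^{67}\,,\qquad\omega_2=-e^{46}+e^{57}\,,\qquad
\omega_3=-e^{47}-e^{56}\,.
\]
So the $\omega_i$ span the self-dual two-forms on $\cH$ for the volume form
$\nu=e^{4567}$, and
\begin{equation}\label{eq:wedge}
\omega_i\wedge\omega_i=2\nu\,,\qquad\omega_i\wedge\omega_j=0\,.
\end{equation}
In this frame \eqref{eq:model} and its Hodge dual become
\begin{equation}\label{eq:phipsi}
\varphi=\eta_{123}+\sum_i\eta_i\wedge\omega_i\,,\qquad
\psi=\nu+\sum_i\eta_{jk}\wedge\omega_i\,.
\end{equation}
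This is the \emph{canonical G$_2$-structure}. The proof is built on the
endomorphisms and two-forms
\begin{equation}\label{eq:E}
E_i=J_i+2K_i\,,\qquad\sigma_i=g(\cdot,E_i\,\cdot)=\omega_i-2\eta_{jk}\,.
\end{equation}

\begin{lem}\label{lem:algebra}
We have
\[
[E_i,E_j]=2E_k\,,\qquad\tr E_i^2=-12\,,\qquad\tr E_iE_j=0\,,\qquad
\sigma_i\wedge\psi=0\,.
\]
In particular, $E_i$ annihilates $\varphi$.
\end{lem}

\begin{proof}
The commutator follows from $[J_i,J_j]=2J_k$ and $[K_i,K_j]=K_k$. The traces
follow from $\tr J_i^2=-4$, $\tr K_i^2=-2$ and $\tr J_iJ_j=\tr K_iK_j=0$. Finally,
\eqref{eq:wedge} and \eqref{eq:phipsi} give
$\omega_i\wedge\psi=2\,\eta_{jk}\wedge\nu$ and
$\eta_{jk}\wedge\psi=\eta_{jk}\wedge\nu$.
\end{proof}

\section{Characteristic holonomy Sp(1)Sp(1)}\label{sec:proof}

We first draw the consequences of the structure equations. We then identify the
two connections of Theorem~\ref{thm:main} and compare their curvatures.

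\subsection{Degenerate \texorpdfstring{$3$-$(\alpha,\delta)$}{3-(alpha,delta)}-Sasaki manifolds}

\begin{defi}[\cite{AD}]
An almost $3$-contact metric manifold is \emph{degenerate
$3$-$(\alpha,\delta)$-Sasaki} if, for a constant $\alpha\neq0$,
\begin{equation}\label{eq:structure}
\dd\eta_i=2\alpha\,\omega_i\,,\qquad i=1,2,3\,.
\end{equation}
Its \emph{canonical connection} $\nabla$ is the metric connection with torsion
\begin{equation}\label{eq:T}
T=2\alpha\sum_i\eta_i\wedge\omega_i-8\alpha\,\eta_{123}\,.
\end{equation}
\end{defi}

From now on $M$ is such a manifold of dimension $7$. The forms $\omega_i$ are
exact, hence closed.

\begin{lem}\label{lem:forms}
We have $\dd\psi=0$ and $\dd T=4\alpha^2\sum_i\sigma_i\wedge\sigma_i\neq0$.
\end{lem}

\begin{proof}
The form $\nu=\frac12\omega_1\wedge\omega_1$ is closed, and by \eqref{eq:wedge}
\[
\dd(\eta_{jk}\wedge\omega_i)
=2\alpha\,(\omega_j\wedge\eta_k-\eta_j\wedge\omega_k)\wedge\omega_i=0\,.
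\]
So $\dd\psi=0$. Since $\dd\eta_{123}=2\alpha\sum_i\omega_i\wedge\eta_{jk}$, we find
\[
\dd T=4\alpha^2\sum_i\left(\omega_i\wedge\omega_i-4\,\omega_i\wedge\eta_{jk}\right)
=4\alpha^2\sum_i\sigma_i\wedge\sigma_i\,.
\]
The horizontal part of this form is $24\alpha^2\nu\neq0$.
\end{proof}

The next lemma is known \cite{ADS1}. Its core is Hitchin's observation that an
almost hyperhermitian structure with closed fundamental forms is hyperk\"ahler
\cite[Lemma 6.8]{Hitchin}. We include the short argument available in dimension
$4$.

\begin{lem}\label{lem:base}
Locally there is a submersion $\pi\colon M\to N^4$ with $\ker\pi_*=\cV$ under which
$g|_\cH$, $J_i$ and $\omega_i$ descend to $N$. They are parallel for the
Levi-Civita connection $\nabla^N$, whose curvature satisfies
$\cR^N\wedge\omega_i=0$.
\end{lem}

\begin{proof}
Each $\omega_i$ is closed with kernel $\cV$. Hence $\cV$ is integrable and, by
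Cartan's formula, the $\omega_i$ descend to the local leaf space $N$. So do $J_i$
and $g|_\cH$, because they are determined on $\cH$ by
$\omega_i(X,J_jY)=\omega_k(X,Y)$ and $g(X,Y)=\omega_i(J_iX,Y)$.

On $N$ the $\omega_i$ form an orthogonal frame of $\Lambda^2_+$, all of length
$\sqrt2$. Therefore $\nabla^N\omega_i=a_k\otimes\omega_j-a_j\otimes\omega_k$ for
some one-forms $a_i$, and $\dd\omega_i=0$ reads
$a_k\wedge\omega_j=a_j\wedge\omega_k$. Every one-form $a$ satisfies
$a\wedge\omega_i=(J_ia^\sharp)\lrcorner\,\nu$, so
$J_ja_k^\sharp=J_ka_j^\sharp$. Applying $J_i$ gives
$J_ka_k^\sharp=-J_ja_j^\sharp$. Three vectors that are pairwise opposite vanish,
so all $a_i$ are zero.

The curvature endomorphisms now commute with the $J_i$, that is
$\cR^N\in\Lambda^2\otimes\Lambda^2_-$. The symmetry of the Riemann tensor gives
$\cR^N\in\Lambda^2_-\otimes\Lambda^2_-$, and so $\cR^N\wedge\omega_i=0$.
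\end{proof}

\subsection{The family of connections \texorpdfstring{$\nabla^\lambda$}{}}

The connections of \cite[Section 4.2]{GS} are given by
$g(X,\nabla^\lambda_YZ)=g(X,\nabla_YZ)+\Delta^\lambda(X,Y,Z)$, where
\[
\Delta^\lambda(X,Y,Z)=
\begin{cases}
\lambda\,\varphi(X,Y,Z)& X,Y,Z\in\cV\,,\\
-\frac\lambda2\,\varphi(X,Y,Z)& Y\in\cV,\ X,Z\in\cH\,,
\end{cases}
\]
and all other components vanish. As
$\varphi(X,\xi_i,Z)=-(\eta_{jk}+\omega_i)(X,Z)$, this says that
$\Delta^\lambda(X,\xi_i,Z)=\frac\lambda2\sigma_i(X,Z)$. In other words,
\begin{equation}\label{eq:family}
\nabla^\lambda=\nabla+\frac\lambda2\sum_i\eta_i\otimes E_i\,.
\end{equation}

All equations in Definition~\ref{def:system} are local, so we may work on the
domain of a submersion $\pi$ as in Lemma~\ref{lem:base}. Let $D$ be the connection
on $TM=\cV\oplus\cH$ which makes the $\xi_i$ parallel and equals $\pi^*\nabla^N$ on
$\cH\cong\pi^*TN$. It is metric and preserves $\eta_i$, $K_i$, $\omega_i$ and
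$J_i$. Hence it also preserves $E_i$ and $\varphi$.

\begin{prop}\label{prop:connections}
We have
\begin{equation}\label{eq:twist}
\nabla=D-2\alpha\sum_i\eta_i\otimes E_i\qquad\text{and}\qquad\nabla^{-\beta}=D\,.
\end{equation}
Moreover $\nabla\varphi=0$.
\end{prop}

\begin{proof}
The torsion vector $D_YZ-D_ZY-[Y,Z]$ is vertical, as one sees by taking $Y,Z$
projectable and using that $\nabla^N$ is torsion-free. Since $D\eta_i=0$, its
$\xi_i$-component is $\dd\eta_i(Y,Z)=2\alpha\,\omega_i(Y,Z)$. The metric connection
$D-2\alpha\sum_i\eta_i\otimes E_i$ therefore has torsion
\[
2\alpha\sum_i\big(\eta_i(X)\,\omega_i(Y,Z)+\eta_i(Y)\,\sigma_i(Z,X)
+\eta_i(Z)\,\sigma_i(X,Y)\big)\,.
\]
Insert $\sigma_i=\omega_i-2\eta_{jk}$. The terms containing $\omega_i$ add up to
$2\alpha\sum_i\eta_i\wedge\omega_i$, and each of the last two summands also
contributes $-4\alpha\,\eta_{123}$. The total is \eqref{eq:T}, so this connection
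is $\nabla$. Setting $\lambda=-\beta=4\alpha$ in \eqref{eq:family} gives
$\nabla^{-\beta}=D$. Finally, $\nabla\varphi=0$ because $D\varphi=0$ and the $E_i$
annihilate $\varphi$.
\end{proof}

\subsection{Solving the heterotic \texorpdfstring{G$_2$}{G2} system}

Let $\cR$ and $\cR^D$ be the curvatures of $\nabla$ and $D$.

\begin{prop}\label{prop:curvature}
We have
\begin{align}
\cR&=\cR^D-4\alpha^2\sum_i\sigma_i\otimes E_i\,,\label{eq:curvature}\\
\tr\cR\wedge\cR&=\tr\cR^D\wedge\cR^D-48\alpha^2\,\dd T\,.\label{eq:trace}
\end{align}
\end{prop}

\begin{proof}
Write $\nabla=D+B$ with $B=-2\alpha\sum_i\eta_i\otimes E_i$, so that
$\cR=\cR^D+\dd^DB+B\wedge B$. From $DE_i=0$, \eqref{eq:structure} and
$[E_j,E_k]=2E_i$ we get
\[
\dd^DB=-4\alpha^2\sum_i\omega_i\otimes E_i\,,\qquad
B\wedge B=8\alpha^2\sum_i\eta_{jk}\otimes E_i\,,
\]
which proves \eqref{eq:curvature}. The $E_i$ are $D$-parallel, so they commute with
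$\cR^D$, and
\[
2\tr(\cR^DE_i)=\tr(\cR^D[E_j,E_k])=\tr([\cR^D,E_j]E_k)=0\,.
\]
Thus no cross terms appear in the trace of the square of \eqref{eq:curvature}. By
Lemmas~\ref{lem:algebra} and~\ref{lem:forms},
\[
\tr\cR\wedge\cR-\tr\cR^D\wedge\cR^D
=-12\cdot16\,\alpha^4\sum_i\sigma_i\wedge\sigma_i=-48\alpha^2\,\dd T\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We check the three conditions of Definition~\ref{def:system} for
$A=\nabla^{-\beta}=D$, $\Theta=\nabla$ and $H=T$.

i) By Lemma~\ref{lem:forms}, $\dd\psi=0$. The metric connection $\nabla$ has skew
torsion $T$ and preserves $\varphi$ by Proposition~\ref{prop:connections}, so it is
the characteristic connection.

ii) The curvature $\cR^D$ acts as zero on $\cV$ and as $\pi^*\cR^N$ on $\cH$. Every
term of $\psi$ contains a factor $\omega_i$, so $\cR^D\wedge\psi=0$ by
Lemma~\ref{lem:base}. Then $\cR\wedge\psi=0$ by \eqref{eq:curvature} and
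$\sigma_i\wedge\psi=0$.

iii) By \eqref{eq:trace},
\[
\frac{\alpha'}{4}\left(\tr\cR^D\wedge\cR^D-\tr\cR\wedge\cR\right)
=12\,\alpha'\alpha^2\,\dd T\,.
\]
Since $\dd T\neq0$, the heterotic Bianchi identity holds if and only if
$12\,\alpha'\alpha^2=1$.
\end{proof}

\begin{rems}
Compactness enters only through Definition~\ref{def:system}. The equations hold on
every degenerate $3$-$(\alpha,\delta)$-Sasaki $7$-manifold with
$12\,\alpha'\alpha^2=1$, and no regularity of the Reeb foliation is required.

The identity \eqref{eq:trace} already holds at the level of three-forms. Indeed,
the Chern--Simons form of $\nabla$ relative to $D$ is
\[
\tr\Big(2B\wedge\cR^D+B\wedge\dd^DB+\tfrac23B\wedge B\wedge B\Big)
=-96\alpha^3\sum_i\eta_i\wedge\omega_i+384\alpha^3\eta_{123}=-48\alpha^2\,T\,.
\]
\end{rems}

\section{Conclusion and outlook}\label{sec:conclusion}

The exact solution of \cite{GS} consists of a hyperk\"ahler connection and its
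twist by the one-form $B$. The curvature of the quotient enters both sides of the
difference $\tr\cR^D\wedge\cR^D-\tr\cR\wedge\cR$ equally and drops out. What remains
is an $\mathfrak{su}(2)$ computation whose Chern--Simons form is a constant multiple
of the flux.

We have not treated the approximate solutions of \cite{GS}. Since
\eqref{eq:family} does not involve $\delta$, it would be natural to examine the
non-degenerate case from the same point of view.

\end{document}
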